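\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rmod}{R\mbox{\rm -mod}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\mono}{\rightarrowtail}
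\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\ipe}{\twoheadleftarrow}

\begin{document}
\title{The Homology of Matrix Pairs and Algebraic $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog attached to a ring $R$ a complex of nondegenerate matrix pairs, with homology groups $H_n(R)$. He identified $H_0(R)$ with $K_0(\Rmod,\oplus)$ and computed $H_1$ of a division ring. The homology is identified here for every ring, in every dimension, with integer coefficients. For $n\geq 2$, the group $H_n(R)$ is $H_{n+1}(\Omega F)$, where $F$ is the homotopy fibre of an explicit map from a wedge of $3$-spheres to the third delooping of the $K$-theory space of $(\Rmod,\oplus)$. The first step is to show that matrix pairs are the cubes of a model for Quillen's $Q$-construction.

It follows that $H_1(R)$ is always the quotient of $K_1(\Rmod,\oplus)$ by the classes of the automorphisms $-1_M$. For a commutative field $k$, the group $H_2(k)$ is $K_2(k)/\{-1,k^{\times}\}$ if the characteristic is not $2$, and $K_2(k)\oplus\bZ/2$ if it is. A formula is given for the rational homology of any ring. The homology is Morita invariant in dimensions at most $2$, but not in dimension $3$.
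\end{abstract}

\maketitle

Fix an associative unital ring $R$. Two matrices $B$ and $A$ over $R$ with equally many rows, where $A$ has $n$ columns, cut out for each left $R$-module $M$ the subgroup
$$(B\;|\;A)(M)=\{v\in M^n : Av=Bw \mbox{ for some tuple $w$ in } M\}.$$
Identifying the pairs that always cut out the same subgroup gives the lattice $L_n(R)$ of $n$-ary \emph{matrix pairs} $[B\;|\;A]$, with least element $0_n$. Each coordinate determines two \emph{faces} $E_i,N_i:L_n(R)\to L_{n-1}(R)$. The first projects the $i$-th coordinate away, and the second sets it equal to zero.

Herzog~\cite[\S 3]{Her} forms the complex $Q_*(R)$ in which $Q_n(R)$ is the free abelian group on $L_{n+1}(R)$ and the boundary is the alternating sum of the operators $E_i-N_i$. It is augmented by $\epsilon:Q_0(R)\to\bZ$. A matrix pair of arity at least $2$ is \emph{degenerate} if $E_i$ and $N_i$ agree on it for some $i$. Dividing by the degenerate pairs gives a complex $C_*(R)$, whose homology is written $H_n(R)$. Two calculations are made in~\cite{Her}:
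$$H_0(R)\cong K_0(\Rmod,\oplus)\qquad\mbox{and}\qquad H_1(k)\cong (k^{\times})_{\ab}/\{\pm1\}.$$
Here $\Rmod$ is the category of finitely presented left modules and $k$ is a division ring. The purpose of this article is to remove the restrictions on both the ring and the dimension.

Let $\bK$ be the connective $K$-theory spectrum of $\Rmod$ with its split exact structure, and write $K_i=\pi_i\bK=K_i(\Rmod,\oplus)$. If $R$ is von Neumann regular, then finitely presented modules are projective and these are Quillen's groups $K_i(R)$. Glue together one $n$-cube for each $n$-ary matrix pair, and collapse the directions in which the corresponding coordinate is identically zero. We call the result the \emph{Goursat space} $\cG(R)$, because its $1$-cells and $2$-cells give Herzog's presentation of the $0$-dimensional Goursat group.\bigskip

\noindent{\bf Theorem~\ref{goursat}.} The Goursat space is homotopy equivalent to the $Q$-construction of $(\Rmod,\oplus)$. In particular, $\pi_{i+1}\cG(R)\cong K_i$ for every $i\geq0$.\bigskip

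The complex $C_*(R)$ discards more cubes than $\cG(R)$ does, and this changes the homology. To say how, let $\bK^{(d)}=\Omega^\infty\Sigma^d\bK$ be the $d$-th delooping of the $K$-theory space, so that $\pi_3\bK^{(3)}=K_0$. Let $\Sigma^3L_1(R)$ be the wedge of $3$-spheres indexed by the unary matrix pairs other than $0_1$. Write $\{A\}\in K_0$ for the class of the module presented by a matrix $A$. Up to homotopy there is a unique map
$$\chi:\Sigma^3L_1(R)\longrightarrow \bK^{(3)}$$
that represents $\{B,A\}-\{B\}$ on the sphere indexed by $[B\;|\;A]$. Let $F$ be its homotopy fibre. The main result is the following.\bigskip

\noindent{\bf Theorem~\ref{main}.} For every ring $R$ and every $n\geq2$,
$$H_n(R)\cong H_{n+1}(\Omega F;\bZ).$$
The groups $H_1(R)$ and $H_0(R)$ are the kernel and cokernel of $H_2(\Omega F)\to H_2(\Omega\Sigma^3L_1(R))$.\bigskip

\noindent Thus the homology depends only on the spectrum $\bK$ and on the function $L_1(R)\to K_0$. Standard homotopy theory now gives explicit answers. Let $\eta:K_i\to K_{i+1}$ be multiplication by the class of $-1$ in $K_1(\bZ)$, and let ${}_2K_0$ be the subgroup of $K_0$ killed by $2$.\bigskip

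\noindent{\bf Theorem~\ref{low}.} There is an exact sequence, natural in $R$,
$${}_2K_0\to K_2/\eta K_1\to H_2(R)\to K_0/2\stackrel{\eta}{\to}K_1\to H_1(R)\to0.$$

\noindent{\bf Corollary~\ref{rational field}.} If $k$ is a division ring, then $\bQ\oplus\bigoplus_{n\geq1}H_n(k)\otimes\bQ$, with $H_n$ placed in degree $n+1$, is the free graded-commutative algebra on the spaces $K_i(k)\otimes\bQ$, $i\geq1$, placed in degrees $i+1$.\bigskip

\noindent Theorem~\ref{rational} gives the rational homology of an arbitrary ring. Integrally, $H_n(R)$ agrees with the homology of the spectrum $\bK$ for $n\leq2$ (Theorem~\ref{stable}), and this range is sharp (Example~\ref{morita}).

We know of no calculation of $H_n(R)$ beyond those of~\cite{Her}, but several related complexes have been studied. Over a commutative field, the same two kinds of faces, restricted to subspaces in general position, give the Grassmannian and bi-Grassmannian complexes; see Goncharov~\cite{Gon} and Yagunov~\cite{Yag}. A simplicial analogue of Grassmann manifolds whose homotopy groups are $K$-groups is the subject of a note of Dergachev~\cite{Der}. In the language of matroids the faces are deletion and contraction, and complexes of abstract matroids built from these operations appear in~\cite{ABGW,BBZ}. Graph complexes are compared with the delooped $K$-theory space of $\bZ$ by Brown, Chan, Galatius and Payne~\cite{BCGP} and by Patzt and Willwacher~\cite{PW}. None of this work is used below. Our methods are those of Quillen~\cite{Qui}, together with the quasifibration technique of Dold and Thom~\cite{DT} as it is applied to configuration spaces, for instance in~\cite{McD}. That a James construction should appear when classes are killed in an associative way is familiar from the theory of Thom spectra~\cite{AB}.

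Section~1 restates the definitions in terms of subobjects in an abelian category. Section~2 identifies the Goursat space, and Section~3 accounts for the remaining degeneracies. Both work in any abelian category whose objects are subquotients of powers of a single object. Section~4 contains the calculations.

Spaces are compactly generated, $I=[0,1]$, and an \emph{equivalence} is a weak homotopy equivalence. Essentially small categories are replaced by small ones, and $|\mathcal C|$ is the classifying space of a category $\mathcal C$. Our topological monoids $\mathcal M$ are connected CW complexes with the identity as a vertex, so the bar construction $B\mathcal M$ satisfies $\mathcal M\simeq\Omega B\mathcal M$. The free monoid on a connected pointed CW complex $Y$ is denoted by $J(Y)$. By James' theorem~\cite[\S 4.J]{Hat}, $J(Y)\simeq\Omega\Sigma Y$, and the canonical map $\Sigma Y\to BJ(Y)$ is an equivalence.

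\section{Matrix Pairs as Subobjects}

This section collects known facts about matrix pairs in the form in which they will be used.

\subsection{The Free Abelian Category}

A \emph{based category} $(\cA,X)$ will mean a small abelian category $\cA$ with an object $X$ such that every object is a subquotient of some $X^n$. For $n\geq0$, let $L_n$ be the set of subobjects of $X^n$. A \emph{morphism} $(\cA,X)\to(\cA',X')$ is an exact functor $\Phi$ together with a monomorphism $\Phi X\mono X'$. It induces maps $L_n\to L'_n$.

Let $\Ab(R)$ be the category of finitely presented additive functors from $\Rmod$ to abelian groups, and let $X=\Hom(R,-)$ be the forgetful functor. This is an abelian category in which kernels and cokernels are computed pointwise. It is the free abelian category over $R$, so a ring morphism $R\to R'$ induces an exact functor $\Ab(R)\to\Ab(R')$ preserving $X$; see~\cite{Adel} and~\cite[\S 10.2]{Prest}.

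\begin{proposition}\label{free}
The pair $(\Ab(R),X)$ is a based category with $L_n=L_n(R)$ and with $K$-theory spectrum $\bK$. The class in $K_0$ of the subobject $[B\;|\;A]$ is $\{B,A\}-\{B\}$.
\end{proposition}

\begin{proof}
If $M$ is presented by an $m\times n$ matrix $C$, then $\Hom(M,-)$ is the kernel of $C:X^n\to X^m$. Every object is a quotient of such a functor, so the pair is based.

The functor $(B\;|\;A)$ lies in an exact sequence
\begin{equation}\label{resolution}
0\to\ker B\to\ker(B,-A)\to(B\;|\;A)\to0
\end{equation}
and is a subobject of $X^n$. Conversely, a subobject of $X^n$ is the image of a morphism $\ker C\to X^n$, which by Yoneda's lemma is given by a matrix $H$. The subobject is then defined by $\exists w\,(Cw=0\wedge Hw=v)$, and so comes from a matrix pair. The functors $(B\;|\;A)$ commute with direct limits, so two of them agree on all modules once they agree on $\Rmod$. Hence $L_n=L_n(R)$. (This description of $L_n(R)$ agrees with the syntactic one in~\cite{Her} by Prest's lemma~\cite[Lemma 1.1.13]{Prest}; see~\cite[\S 4]{Her}.)

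The projective objects of $\Ab(R)$ are the representable functors. Since $\Rmod$ has cokernels, every object has a projective resolution of length at most $2$. By the resolution theorem~\cite[\S 4]{Qui}, $\Ab(R)$ has the same $K$-theory as its split exact subcategory of projectives. That subcategory is opposite to $\Rmod$, and opposite exact categories have the same $K$-theory. The last assertion follows from~(\ref{resolution}).
\end{proof}

\subsection{Faces and Degeneracy}

Let $(\cA,X)$ be a based category. Number the coordinates of $X^n$ from $1$ to $n$, and let $e_i$ be the idempotent that projects onto the $i$-th. For $V\in L_n$ put
$$E_iV=(1-e_i)V,\qquad N_iV=V\cap\ker e_i,$$
regarded as subobjects of $\ker e_i=X^{n-1}$. Call the $i$-th coordinate of $V$ \emph{split} if $e_iV\subseteq V$, and \emph{null} if $e_iV=0$. For $a\in L_1$ and $V'\in L_{n-1}$, let $s_i^aV'\in L_n$ be the direct sum of $V'$ and $a$, with $a$ \emph{inserted} in the $i$-th place.

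\begin{lemma}\label{faces}
The following hold, with the evident renumbering of coordinates.
\begin{enumerate}
\item Faces and insertions performed at different places commute.
\item The $i$-th coordinate of $V$ is split if and only if $E_iV=N_iV$, if and only if $V=s_i^aV'$ for some $a$ and $V'$. These are then unique, and the coordinate is null exactly when $a=0$.
\item A split (resp., null) coordinate remains so after a face is taken at another coordinate. An insertion does not change which of the old coordinates are split (resp., null).
\end{enumerate}
\end{lemma}

\begin{proof}
By the embedding theorem we may argue with elements, and (1) is then immediate. We always have $N_iV\subseteq E_iV$, with equality if and only if $(1-e_i)V\subseteq V$. This says that $V=e_iV\oplus(1-e_i)V$, which gives (2). The first part of (3) follows from (1) and (2). For the second, the idempotent of an old coordinate annihilates the inserted summand.
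\end{proof}

Deleting all split coordinates of $V$ leaves a subobject with no split coordinate, the \emph{core} of $V$. By the lemma, $V$ is described uniquely by its core together with the sequences of elements of $L_1$ inserted before, between and after the coordinates of the core.

For $n\geq0$, let $D_n$ be the quotient of the free abelian group $\bZ L_n$ by the subobjects having a split coordinate. With the boundary $\partial=\sum_{i=1}^n(-1)^{i-1}(E_i-N_i)$ these groups form a complex $D_*$, in which $D_0=\bZ$ and $D_1=0$. Let $\Lambda$ be the quotient of $\bZ L_1$ by the zero subobject. It is free on $L_1\setminus\{0\}$.

In the case of a ring, $D_{n+1}=C_n(R)$ for $n\geq1$, and $\ker\epsilon$ projects isomorphically onto $\Lambda$. Therefore
\begin{equation}\label{shift}
H_n(R)=H_{n+1}(D_*)\qquad(n\geq2),
\end{equation}
and there is an exact sequence
\begin{equation}\label{bottom}
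0\to H_1(R)\to H_2(D_*)\stackrel{\partial}{\to}\Lambda\to H_0(R)\to0.
\end{equation}

\section{The Goursat Space}

In this section and the next, $(\cA,X)$ is any based category, $\bK$ is the $K$-theory spectrum of $\cA$, and $K_i=K_i(\cA)$.

\subsection{Realization}

We shall need cubes whose coordinates are separated into blocks. A \emph{word with $j$ bars} is a triple $(V,t,\beta)$, where $V\in L_n$, $t\in I^n$, and $\beta$ is a placement of $j$ bars in the row of $n$ coordinates. Formally, $\beta$ is a decomposition $n=n_0+\cdots+n_j$ with all $n_r\geq0$. A word may be shortened by two rules.
\begin{enumerate}
\item[(R1)] If $t_i=0$ (resp., $t_i=1$), delete the $i$-th coordinate and replace $V$ by $N_iV$ (resp., $E_iV$).
\item[(R2)] If the $i$-th coordinate is null, delete it and replace $V$ by $N_iV=E_iV$.
\end{enumerate}
The bars stay where they are. Let $\cG_j$ be the quotient of the disjoint union of the cubes $\{V\}\times I^n\times\{\beta\}$ by these rules. By Lemma~\ref{faces}, reductions at different coordinates commute and reductions at the same coordinate agree, so every word has a unique reduced form. Thus $\cG_j$ is a CW complex with one $n$-cell for each $(V,\beta)$ in which $V\in L_n$ has no null coordinate.

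The \emph{Goursat space} is $\cG=\cG_0$. It is a topological monoid under concatenation,
$$(V,t)(V',t')=(V\oplus V',(t,t')).$$
It has a single vertex, and each $a\in L_1$ gives a loop $t\mapsto(a,t)$.

If ``null'' is replaced by ``split'' in (R2), the same construction with no bars gives a quotient monoid $\cW$ of $\cG$. Its cellular chain complex is $D_*$.

\subsection{A Subcategory of the $Q$-Construction}

Quillen's category $\Qu\cA$ has the same objects as $\cA$. A morphism $M\to N$ is a subobject $N'\subseteq N$ together with an epimorphism $N'\epi M$, written $M\ipe N'\mono N$. One has $|\Qu\cA|\simeq\bK^{(1)}$, and the further deloopings are those defined by the direct sum~\cite{Seg}. Under $\pi_1|\Qu\cA|\cong K_0$, the class $[M]$ is the loop formed by the two morphisms $0\to M$ with $M'=0$ and $M'=M$~\cite[\S 2]{Qui}.

Let $\cB$ be the category whose set of objects is $\coprod_{n\geq0}L_n$ and whose morphisms are those of $\Qu\cA$. Concatenation makes it a strictly associative and unital symmetric monoidal category, and the fully faithful functor $\iota:\cB\to\Qu\cA$ is symmetric monoidal. The next argument is adapted from Quillen's proof of the resolution theorem.

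\begin{lemma}\label{cofinal}
The map $|\cB|\to|\Qu\cA|$ is an equivalence.
\end{lemma}

\begin{proof}
We may replace $\cB$ by the equivalent full subcategory of $\Qu\cA$ on the objects that embed in a power of $X$. This class is closed under subobjects and finite sums. By Quillen's Theorem A~\cite[\S 1]{Qui}, it suffices to show that the category $M\backslash\iota$ of morphisms $M\ipe N'\mono N$, with $N\in\cB$, is contractible for every $M\in\cA$.

Let $\mathcal E$ be its full subcategory of objects with $N'=N$. A morphism in $M\backslash\iota$ from $(M\ipe N_1'\mono N_1)$ to $(M\ipe N_2'\mono N_2)$ restricts to an epimorphism $N_2'\epi N_1'$ over $M$. Hence replacing $N$ by $N'$ is a functor that retracts $M\backslash\iota$ onto $\mathcal E$. The inclusions $N'\mono N$ form a natural transformation from this functor to the identity, so $|\mathcal E|\simeq|M\backslash\iota|$.

The opposite of $\mathcal E$ is the category of epimorphisms $N\epi M$ with $N\in\cB$, with epimorphisms over $M$ as morphisms. It has an object $N_0$, because $M$ is a subquotient of a power of $X$. The fibre product $N\times_MN_0\subseteq N\oplus N_0$ defines an endofunctor, and the two projections are natural transformations from it to the identity and to a constant functor. So $|\mathcal E|$ is contractible.
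\end{proof}

\subsection{A Contractible Diagram}

For $M\in\cB$, consider quadruples $(M',f,t,\beta)$, where $M'\subseteq M$ is a subobject, $f=(f_1,\ldots,f_n):M'\to X^n$ is a morphism, $t\in I^n$, and $\beta$ is a placement of $j$ bars. Allow the $i$-th coordinate $(f_i,t_i)$ to be deleted in the following cases:
\begin{enumerate}
\item[(Y1)] if $t_i=0$, in which case $M'$ is replaced by $\ker f_i$ and the other components of $f$ are restricted to it; or if $t_i=1$, with no other change;
\item[(Y2)] if $f_i=0$, with no other change.
\end{enumerate}
As before, the quotient $\cY_j(M)$ is a CW complex. It has one cell for each $(M',f,\beta)$ with all $f_i\neq0$.

A morphism $M\ipe N'\mono N$, with epimorphism $q$, acts by $(M',f)\mapsto(q^{-1}M',fq)$. This respects the rules, because $\ker(f_iq)=q^{-1}\ker f_i$, and $f_iq=0$ if and only if $f_i=0$. We obtain a functor $\cY_j$ from $\cB$ to spaces.

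\begin{lemma}\label{contract}
Every space $\cY_j(M)$ is contractible.
\end{lemma}

\begin{proof}
Given $g:M\to X$, define a homotopy $I\times\cY_j(M)\to\cY_j(M)$ by placing a new coordinate at the extreme left, before all the bars:
$$(s,(M',f,t))\longmapsto(M',(g|_{M'},f),(s,t)).$$
This commutes with every reduction at an old coordinate, and so is well defined. At $s=1$ it is the identity. At $s=0$ it is the map $r_g$ that replaces $M'$ by $M'\cap\ker g$ and restricts $f$.

Choose a monomorphism $(g_1,\ldots,g_m):M\to X^m$. The composite $r_{g_1}\cdots r_{g_m}$ is homotopic to the identity and replaces $M'$ by $0$. All the $f_i$ then vanish, so by (Y2) the composite is constant.
\end{proof}

Let $\cH_j$ be the homotopy colimit of $\cY_j$. Explicitly, it is the realization of the simplicial space whose $p$-simplices consist of a chain $M_0\to\cdots\to M_p$ in $\cB$ and a point of $\cY_j(M_0)$.

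\begin{lemma}\label{colimit}
The rule $(M',f,t,\beta)\mapsto(f(M'),t,\beta)$ induces an equivalence $\cH_j\to\cG_j$.
\end{lemma}

\begin{proof}
Put $V=f(M')$. After $f_i$ is omitted, the image of $M'$ is $E_iV$ and the image of $\ker f_i$ is $N_iV$. Also, $f_i=0$ exactly when the $i$-th coordinate of $V$ is null. So the rule carries (Y1) and (Y2) to (R1) and (R2). It is invariant under the morphisms of $\cB$.

For fixed $V\in L_n$, a pair $(M',f)$ with image $V$ is precisely a morphism $V\ipe M'\mono M$ of $\cB$, and the action of $\cB$ on such pairs is composition. Thus the $n$-skeleton of the functor $\cY_j$ is obtained from its $(n-1)$-skeleton by a pushout along
$$\coprod_{(V,\beta)}\cB(V,-)\times\partial I^n\longrightarrow\coprod_{(V,\beta)}\cB(V,-)\times I^n,$$
where $(V,\beta)$ ranges over the $n$-cells of $\cG_j$. The colimit of $\cB(V,-)$ is a point, so the colimit of $\cY_j$ is $\cG_j$, cell for cell. The homotopy colimit of $\cB(V,-)$ is $|V\backslash\cB|$, which is contractible. By the gluing lemma and induction, the map from the homotopy colimit to the colimit is an equivalence on each skeleton, and hence on their union.
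\end{proof}

\subsection{The Equivalence Theorem}

The three lemmata combine as follows.

\begin{theorem}\label{goursat}
Let $(\cA,X)$ be a based category.
\begin{enumerate}
\item There are equivalences $\cG\simeq|\Qu\cA|$ and $B\cG\simeq\bK^{(2)}$, natural up to homotopy for morphisms of based categories. In particular, $\pi_{i+1}\cG\cong K_i$ for all $i\geq0$.
\item The loop given by $a\in L_1$ corresponds to $[a]\in K_0$.
\item For $j\geq1$, erasing any one of the bars is an equivalence $\cG_j\to\cG_{j-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmata~\ref{colimit},~\ref{contract} and~\ref{cofinal}, respectively, the maps
$$\cG_j\longleftarrow\cH_j\longrightarrow|\cB|\longrightarrow|\Qu\cA|$$
are equivalences. Erasing a bar defines a natural transformation $\cY_j\to\cY_{j-1}$, and hence a map $\cH_j\to\cH_{j-1}$ over $|\cB|$ that covers $\cG_j\to\cG_{j-1}$. This proves (3).

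The maps $\cY_0(M)\times\cY_0(N)\to\cY_0(M\oplus N)$ given by
$$((M',f,t),(N',g,u))\longmapsto(M'\oplus N',f\oplus g,(t,u))$$
are natural, associative and unital. They make $\cH_0$ a monoid and $\cG\leftarrow\cH_0\to|\cB|$ homomorphisms. Hence $B\cG\simeq B|\cB|\simeq\bK^{(2)}$, the last equivalence because $\iota$ is symmetric monoidal. A morphism of based categories preserves kernels, images and sums, so it acts compatibly on $\cG$, $\cH_0$ and $\cB$, and it acts on $\Qu\cA$ through its underlying exact functor. This proves (1).

For (2), let $M=M'=a$ and let $f:a\mono X$ be the inclusion. The resulting edge of $\cY_0(a)$ runs from the vertex $M'=0$ to the vertex $M'=a$. These vertices are the images of the point $\cY_0(0)$ under the two morphisms $0\to a$ that define $[a]$. The edge and the two morphisms form a loop in $\cH_0$, which maps to the loop $a$ in $\cG$ and to the loop $[a]$ in $|\Qu\cA|$.
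\end{proof}

Since $\pi_1\cG$ is generated by the $1$-cells, the map $\Lambda\to K_0$, $a\mapsto[a]$, is onto. For a ring, $H_0(R)=H_1(\cG)=K_0$, which is Herzog's theorem. The same proof also computes the homology of $Q_*(R)$, in which no degenerate pairs are discarded. The factor $\Omega S^2$ that occurs in the proof is familiar for cubical sets without degeneracies~\cite{FRS}.

\begin{proposition}
For every ring $R$ and $n\geq1$, $\;H_n(Q_*(R))\cong\bigoplus_{i=0}^{n+1}H_i(\bK^{(1)};\bZ)$.
\end{proposition}

\begin{proof}
Define $\cG^u$ and $\cY^u$ like $\cG_0$ and $\cY_0$, but without (R2) and (Y2). Then $H_n(Q_*(R))=H_{n+1}(\cG^u)$, and $\cG^u$ is the homotopy colimit of $\cY^u$ by the proof of Lemma~\ref{colimit}. Remembering only $t$ gives maps $\cY^u(M)\to J(S^1)$, invariant under $\cB$, each with a section given by $M'=0$. The proof of Lemma~\ref{contract} shows that this section is a homotopy inverse. So $\cG^u\simeq|\cB|\times J(S^1)$. The homology of $J(S^1)\simeq\Omega S^2$ is $\bZ$ in each degree $\geq 0$, and the K\"unneth formula applies.
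\end{proof}

\section{Homology}

The monoid $\cW$ arises from $\cG$ by collapsing the loops $a\in L_1$ wherever they occur in a word. We attach discs to these loops instead, and show that the resulting space is equivalent to $\cW$ and fibres over a James construction.

\subsection{Labelled Bars}

Let $S\subseteq L_1$ be a subset containing $0$, pointed by $0$. Its suspension $\Sigma S$ is a wedge of circles, with points $(a,t)$ and base point $(a,0)=(a,1)=(0,t)$. Let $\bD$ be the reduced cone on $\Sigma S$. It is a wedge of $2$-discs, and $\bD/\Sigma S=\Sigma^2S$.

A point of $\cG_j\times\bD^j$ is a word whose $j$ bars carry labels in $\bD$. Let $\cP$ be the quotient of $\coprod_j\cG_j\times\bD^j$ by one further rule.
\begin{enumerate}
\item[(R3)] A bar whose label $(a,t)$ lies in $\Sigma S$ is replaced by a new coordinate with parameter $t$, and $a$ is inserted in $V$ at that place.
\end{enumerate}
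By Lemma~\ref{faces}, applying (R3) to a given bar is a well-defined cellular map $\cG_j\times\Sigma S\to\cG_{j-1}$, and the operations at different bars commute. If the label is the base point, then (R1) or (R2) removes the new coordinate, so the bar is simply erased.

Let $\partial\bD^j$ be the set of tuples with at least one entry in $\Sigma S$. Then $\cP$ is the union of CW complexes $\cP_j$, where $\cP_0=\cG$ and
\begin{equation}\label{pushout}
\cP_j=\cP_{j-1}\cup_{\cG_j\times\partial\bD^j}(\cG_j\times\bD^j).
\end{equation}
Concatenation makes $\cP$ a connected monoid. It is functorial in the triple $(\cA,X,S)$, for morphisms of based categories that carry $S$ into $S'$.

Write $J=J(\Sigma^2S)$. Reading off the labels modulo $\Sigma S$ gives a homomorphism $p:\cP\to J$, and erasing all the bars gives a homomorphism $w:\cP\to\cW$. The latter respects (R3) because an inserted coordinate is split.

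\begin{proposition}\label{collapse}
If $S=L_1$, then $w:\cP\to\cW$ is an equivalence.
\end{proposition}

\begin{proof}
Both spaces have one vertex. The space $\cW$ has no $1$-cells, and each $1$-cell of $\cP$ bounds a disc, so both are simply connected. It is therefore enough to consider cellular chains.

A cell of $\cP$ is specified by a subobject $V$ without null coordinates, a placement of bars, and an element of $L_1\setminus\{0\}$ for each bar. Write $x_a$ for a bar marked by $a$. Orient the cell as a product of intervals and discs, taken from left to right. Its boundary is given by the Leibniz rule: a coordinate contributes $E_i-N_i$, a bar $x_a$ contributes the insertion of $a$ in its place, and terms with a null coordinate are dropped. The map $w$ sends a cell with a bar to zero, and a cell $V$ without bars to its class in $D_*$.

Filter both complexes by the number $c$ of coordinates that are not split. By Lemma~\ref{faces}, a split coordinate contributes nothing to the boundary, a face at any other coordinate lowers $c$, and an insertion preserves $c$. So these are filtrations by subcomplexes, finite in each degree. In the associated graded complex of $\cP$, only the bars contribute to the differential.

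A cell of filtration exactly $c$ is specified by its core $V_0\in L_c$ and by $c+1$ arbitrary words in the letters $a$ and $x_a$, $a\neq0$, one for each gap around the coordinates of $V_0$. Let $\Theta$ be the tensor algebra on these letters, with $\deg a=1$, $\deg x_a=2$ and $\partial x_a=a$. The summand belonging to $V_0$ is the complex
$$\Theta\otimes\bZ[1]\otimes\Theta\otimes\cdots\otimes\bZ[1]\otimes\Theta,$$
where $\bZ[1]$ is $\bZ$ in degree $1$ and occurs $c$ times. The map $w$ sends it to the summand $\bZ V_0$ of $D_c$ by applying the augmentation $\Theta\to\bZ$ to each factor $\Theta$. Since $\Theta$ is the tensor algebra on a contractible complex, its augmentation is a chain homotopy equivalence. So $w$ induces an isomorphism on the homology of the associated graded complexes, and hence on homology.
\end{proof}

Recall that a map is a \emph{quasifibration} if each of its fibres maps by an equivalence to the corresponding homotopy fibre.

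\begin{proposition}\label{quasi}
For any $S$, the map $p:\cP\to J$ is a quasifibration, with fibre $\cG$ over the identity. The boundary map $\pi_2J\to\pi_1\cG=K_0$ sends the sphere indexed by $a$ to $[a]$.
\end{proposition}

\begin{proof}
We use the criteria of Dold and Thom~\cite{DT}, in the form of~\cite[Lemma 4K.3]{Hat}. A map is a quasifibration in each of the following cases:
\begin{enumerate}
\item[(a)] it is one over two open sets that cover the base, and over their intersection;
\item[(b)] it is one over each member of an increasing sequence of subspaces, and every compact subset of the base lies in some member;
\item[(c)] a deformation of the base into a subspace over which it is one is covered by a deformation of the total space whose final map is an equivalence on each fibre.
\end{enumerate}

Let $J_j=J_{j-1}\cup_{\partial\bD^j}\bD^j$ be the space of words of length at most $j$. Then $p^{-1}J_j=\cP_j$. By~(\ref{pushout}), over the open set $J_j\setminus J_{j-1}$ the map $p$ is a product projection with fibre $\cG_j$. Assume inductively that $p$ is a quasifibration over $J_{j-1}$.

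Choose an open neighbourhood $O$ of the subcomplex $\partial\bD^j$ in $\bD^j$ that strongly deformation retracts onto it. This deforms the open set $J_{j-1}\cup O$ into $J_{j-1}$. Taking the product with the identity of $\cG_j$ lifts the deformation to $\cP_j$. On a fibre, the final map is a composite of maps $\cG_i\to\cG_{i-1}$, each of which applies (R3) with a fixed label in $\Sigma S$. Moving that label along a path to the base point shows that each is homotopic to the erasure of a bar. It is therefore an equivalence, by Theorem~\ref{goursat}.(3). Now (c) and (a) show that $p$ is a quasifibration over $J_j$, and (b) finishes the argument.

The $2$-cell $x_a$ of $\cP$ lifts the sphere indexed by $a$, and its boundary is the loop $a$. The last assertion thus follows from Theorem~\ref{goursat}.(2).
\end{proof}

All three monoids are connected, so applying the bar construction gives a homotopy fibre sequence
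\begin{equation}\label{fibre}
B\cG\longrightarrow B\cP\longrightarrow BJ\simeq\Sigma^3S,
\end{equation}
natural in $(\cA,X,S)$.

\subsection{The Classifying Map}

Let $\chi:\Sigma^3S\to\bK^{(3)}$ represent $[a]\in K_0$ on the sphere indexed by $a$, and let $F$ be its homotopy fibre. We show that~(\ref{fibre}) is the principal fibration classified by $\chi$. The tool is the usual clutching description of a fibration over a suspension.

\begin{lemma}\label{clutch}
Let $Y$ be a connected pointed CW complex with reduced cone $CY$, and let $\pi:E\to\Sigma Y$ be a fibration with pointed fibre $Z$. Suppose that $\mu:E\times Z\to E$ satisfies $\pi\mu(e,z)=\pi(e)$ and restricts to a map $m:Z\times Z\to Z$ for which $m(*,-)$ is an equivalence. Let $\sigma:CY\to E$ be a pointed lift of $CY\to\Sigma Y$, with restriction $\alpha:Y\to Z$. Then $E$ is equivalent over $\Sigma Y$ to the space obtained by attaching $CY\times Z$ to $Z$ along $m\circ(\alpha\times1):Y\times Z\to Z$.
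\end{lemma}

\begin{proof}
The rule $(c,z)\mapsto\mu(\sigma c,z)$ maps the trivial fibration $CY\times Z$ to the pullback of $E$ to $CY$. It is an equivalence on the fibre over the base point, and so on every fibre. Together with the inclusion of $Z$, it defines a map from the adjunction space to $E$ that is an equivalence on each fibre over $\Sigma Y$. The adjunction space is a quasifibration over $\Sigma Y$, by criteria (a) and (c) above. The five lemma completes the proof.
\end{proof}

\begin{proposition}\label{principal}
The spaces $B\cP$ and $F$ are equivalent, compatibly with their maps to $BJ\simeq\Sigma^3S$.
\end{proposition}

\begin{proof}
Let $\cP'$ and $\cP''$ be the monoids associated to the triples
$$(\cA\times\cA,\,(X,X),\,S\times0)\qquad\mbox{and}\qquad(\cA,\,X\oplus X,\,S\oplus0).$$
We identify both $S\times0$ and $S\oplus0$ with $S$. The two projections are morphisms from the first triple to $(\cA,X,S)$ and to $(\cA,X,\{0\})$, and the monoid of the latter is $\cG$. The direct sum functor is a morphism from the first triple to the second. The identity functor, with the first inclusion $X\mono X\oplus X$, is a morphism from $(\cA,X,S)$ to the second triple. We obtain homomorphisms of monoids over $J$,
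$$\cP\times\cG\longleftarrow\cP'\longrightarrow\cP''\longleftarrow\cP.$$

Apply the bar construction, replace the maps to $BJ$ by fibrations, and pull back to $\Sigma^3S$. This gives maps of fibrations
$$E\times B\cG\longleftarrow E'\longrightarrow E''\longleftarrow E,$$
where $E\simeq B\cP$. By~(\ref{fibre}) and the naturality in Theorem~\ref{goursat}.(1), the maps on fibres are, up to homotopy,
$$\bK^{(2)}\times\bK^{(2)}\stackrel{\simeq}{\longleftarrow}\bK^{(2)}(\cA\times\cA)\stackrel{\oplus}{\longrightarrow}\bK^{(2)}\stackrel{1}{\longleftarrow}\bK^{(2)}.$$
So the two arrows pointing left are equivalences. All the spaces have the homotopy type of CW complexes, and hence these arrows are fibre homotopy equivalences. Inverting them gives a fibrewise map $\mu:E\times Z\to E$, where $Z\simeq\bK^{(2)}$ is the fibre of $E$. Its restriction $m$ is induced by the direct sum, and so is homotopic to the loop multiplication of $\bK^{(2)}\simeq\Omega\bK^{(3)}$.

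Apply Lemma~\ref{clutch} with $Y=\Sigma^2S$. On the sphere indexed by $a$, the map $\alpha$ represents the image of the corresponding $3$-sphere under the boundary map of~(\ref{fibre}). By Proposition~\ref{quasi} this image is $[a]$, so $\alpha$ is adjoint to $\chi$. The lemma also applies to $F\to\Sigma^3S$, with the usual action of $\Omega\bK^{(3)}$, and there it produces the same $m$ and $\alpha$ up to homotopy. (Orientation conventions can at most replace $\chi$ by $-\chi$, which does not change $F$.) Homotopic attaching maps give equivalent adjunction spaces, with projections to $\Sigma^3S$ that agree up to homotopy. Hence $E\simeq F$.
\end{proof}

\subsection{The Main Theorem}

From now on $S=L_1$. By Proposition~\ref{free}, in the case of a ring the map $\chi$ is the one described in the introduction.

\begin{theorem}\label{main}
For every based category, $B\cW$ is equivalent to the homotopy fibre $F$ of $\chi:\Sigma^3L_1\to\bK^{(3)}$, and so $\cW\simeq\Omega F$. In particular, for every ring $R$,
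$$H_n(R)\cong H_{n+1}(\Omega F;\bZ)\qquad(n\geq2),$$
and there is an exact sequence
$$0\to H_1(R)\to H_2(\Omega F)\to H_2(\Omega\Sigma^3L_1(R))\to H_0(R)\to0$$
whose middle map is induced by the projection $F\to\Sigma^3L_1(R)$.
\end{theorem}

\begin{proof}
Propositions~\ref{collapse} and~\ref{principal} give $B\cW\simeq B\cP\simeq F$. The cellular chain complex of $\cW$ is $D_*$, so~(\ref{shift}) gives the statement for $n\geq2$.

It remains to compare the middle map of~(\ref{bottom}) with $p_*:H_2(\cP)\to H_2(J)=\Lambda$. Let $V\in L_2$ have no split coordinate, and write $\partial V=\sum n_aa$ in $\Lambda$. Then $V-\sum n_ax_a$ is a cellular cycle of $\cP$. Its image under $w$ is $V$, and its image under $p$ is $-\partial V$. So the two maps agree up to sign.
\end{proof}

The product on $H_*(D_*)$ induced by the block sum $(V,V')\mapsto V\oplus V'$ corresponds to the Pontryagin product on $H_*(\Omega F)$. Note also that $F$ is $2$-connected, since $\Lambda\to K_0$ is onto.

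\section{Calculations}

We return to a ring $R$, with $K_i=K_i(\Rmod,\oplus)$.

\subsection{$1$- and $2$-Dimensional Homology}

Composition with the Hopf map defines $\eta:K_i\to K_{i+1}$. The spectrum $\bK$ is a module over the $K$-theory spectrum of $\bZ$, and the Hopf map has image $-1\in\bZ^{\times}=K_1(\bZ)$; see~\cite[Chapters IV and VI]{Wei}. So this is the operator $\eta$ of the introduction. In particular, $\eta$ sends the class of a module $M$ to the class of the automorphism $-1_M$. For a commutative field $k$, it sends $r\in k^{\times}$ to the Steinberg symbol $\{-1,r\}$.

\begin{theorem}\label{low}
There is an exact sequence, natural in the ring $R$,
$${}_2K_0\to K_2/\eta K_1\to H_2(R)\to K_0/2\stackrel{\eta}{\to}K_1\to H_1(R)\to0.$$
In particular, $H_1(R)\cong K_1(\Rmod,\oplus)/\langle\,[-1_M]:M\in\Rmod\,\rangle$.
\end{theorem}

\begin{proof}
We use the homotopy sequence of~(\ref{fibre}), which is natural in $R$, and write $F$ for $B\cP$. By Proposition~\ref{principal}, its boundary maps are induced by $\chi$.

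By Hilton's theorem~\cite{Hil}, the wedge $\Sigma^3L_1$ has $\pi_3=\Lambda$ and $\pi_4=\eta\Lambda\cong\Lambda/2$, and its group $\pi_5$ is generated by $\eta^2\Lambda$ and Whitehead products. Whitehead products vanish in the loop space $\bK^{(3)}$. The images of these three groups in $K_0$, $K_1$ and $K_2$ are therefore $K_0$, $\eta K_0$ and $\eta^2K_0$. Let $\Lambda_0$ be the kernel of $\Lambda\to K_0$. Composition with the Hopf map gives a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&K_1/\eta K_0&\to&\pi_3F&\to&\Lambda_0&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&K_2/\eta^2K_0&\to&\pi_4F&\to&\ker(\Lambda/2\to K_1)&\to&0,
\end{array}$$
in which the right vertical map is reduction modulo $2$.

The space $\Omega F$ is simply connected, so $H_2(\Omega F)=\pi_3F$. Theorem~\ref{main} and the top row give $H_1(R)=K_1/\eta K_0$.

For a simply connected space, the Hurewicz map $\pi_3\to H_3$ is onto, and its kernel is generated by the composites of elements of $\pi_2$ with the Hopf map~\cite{Whi}. Hence $H_2(R)=H_3(\Omega F)$ is the cokernel of the middle vertical map. Since $\Lambda/(\Lambda_0+2\Lambda)=K_0/2$, the snake lemma gives an exact sequence
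$$\Lambda_0\cap2\Lambda\to K_2/\eta K_1\to H_2(R)\to\ker(\eta:K_0/2\to K_1)\to0.$$
The first map vanishes on $2\Lambda_0$, because $2\eta=0$. Finally, $2\lambda\mapsto[\lambda]$ is an isomorphism from $(\Lambda_0\cap2\Lambda)/2\Lambda_0$ to ${}_2K_0$.
\end{proof}

For a division ring, $K_0=\bZ$ and $K_1=(k^{\times})_{\ab}$, so the theorem contains Herzog's calculation of $H_1(k)$. One dimension higher it gives the following.

\begin{corollary}
Let $k$ be a division ring. If $-1\notin[k^{\times},k^{\times}]$, then $H_2(k)\cong K_2(k)/\eta K_1(k)$. Otherwise $H_2(k)$ contains this group with index $2$. In particular:
\begin{enumerate}
\item if $k$ is commutative and $\operatorname{char}k\neq2$, then $H_2(k)\cong K_2(k)/\{-1,k^{\times}\}$;
\item if $\operatorname{char}k=2$, then $H_2(k)\cong K_2(k)\oplus\bZ/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have ${}_2K_0=0$, and $\eta:\bZ/2\to(k^{\times})_{\ab}$ sends the generator to $-1$. This gives everything but (2). In characteristic $2$, the action of $\eta$ factors through $K_1(\bF_2)=0$. As $K_2(\bF_2)=0$, we get $H_2(\bF_2)=\bZ/2$, and naturality for $\bF_2\to k$ splits the extension.
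\end{proof}

\subsection{Morita Invariance}

Write $H_n(\bK)$ for the integral homology of the spectrum $\bK$.

\begin{theorem}\label{stable}
There are homomorphisms $H_n(R)\to H_n(\bK)$, which are bijective for $n\leq2$ and surjective for $n=3$. Consequently, Morita equivalent rings have isomorphic homology in dimensions at most $2$.
\end{theorem}

\begin{proof}
For $n=0$ both groups are $K_0$. Let $\mathbf F$ be the fibre of the map of spectra $\Sigma^\infty\Sigma^3L_1\to\Sigma^3\bK$ adjoint to $\chi$. Its homology sequence shows that $H_n(\bK)\cong H_{n+2}(\mathbf F)$ for $n\geq2$, and that $H_1(\bK)$ is the kernel of $H_3(\mathbf F)\to\Lambda$.

The map $F\to\Omega^\infty\mathbf F$ is a homotopy pullback of $\Sigma^3L_1\to\Omega^\infty\Sigma^\infty\Sigma^3L_1$, and so is $5$-connected by Freudenthal's theorem. Since $F$ and $\mathbf F$ are $2$-connected, the evaluation maps $\Sigma\Omega F\to F$ and $\Sigma^\infty\Omega^\infty\mathbf F\to\mathbf F$ are also $5$-connected. The three maps together give homomorphisms $H_{n+1}(\Omega F)\to H_{n+2}(\mathbf F)$, which are bijective for $n=1,2$ and surjective for $n=3$. For $n=1$ the homomorphism is compatible with the maps to $\Lambda$. Now apply Theorem~\ref{main}. The last assertion holds because $\bK$ depends only on the additive category $\Rmod$.
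\end{proof}

\subsection{Rational Homology}

Consider the free graded Lie algebra over $\bQ$ on $\Lambda\otimes\bQ$, placed in degree $2$. Let $\fr$ be the subspace spanned by all brackets together with the kernel of $\Lambda\otimes\bQ\to K_0\otimes\bQ$. Write $\Sym$ for the free graded-commutative algebra, and $U[d]$ for a vector space $U$ placed in degree $d$.

\begin{theorem}\label{rational}
For every ring $R$ and every $n\geq2$, the space $H_n(R)\otimes\bQ$ is isomorphic to the part of degree $n+1$ of
$$\Sym\Big(\fr\oplus\bigoplus_{i\geq1}(K_i\otimes\bQ)[i+1]\Big).$$
\end{theorem}

\begin{proof}
By the theorem of Milnor and Moore~\cite[Appendix]{MM}, the rational homology of a connected loop space is the enveloping algebra of its rational homotopy Lie algebra. For $\Omega\Sigma^3L_1$ this Lie algebra is the free one above. The map $\Omega\chi$ annihilates brackets and induces $\Lambda\to K_0$ in degree $2$. On rational homotopy groups its kernel is therefore $\fr$, and its cokernel is $\bigoplus_{i\geq1}(K_i\otimes\bQ)[i+2]$. Hence there is an exact sequence
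\begin{equation}\label{lie}
0\to\bigoplus_{i\geq1}(K_i\otimes\bQ)[i+1]\to\pi_*(\Omega F)\otimes\bQ\to\fr\to0.
\end{equation}
The Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems identify $H_*(\Omega F;\bQ)$ additively with $\Sym$ of the middle term. Theorem~\ref{main} completes the proof.
\end{proof}

\begin{corollary}\label{rational field}
If $k$ is a division ring, then there is an isomorphism of graded algebras
$$\bQ\oplus\bigoplus_{n\geq1}(H_n(k)\otimes\bQ)[n+1]\;\cong\;\Sym\Big(\bigoplus_{i\geq1}(K_i(k)\otimes\bQ)[i+1]\Big),$$
where the product on the left is the block sum of matrix pairs.
\end{corollary}

\begin{proof}
Here $\Lambda=\bZ$ maps isomorphically to $K_0$. So $H_1(k)=H_2(\Omega F)$, and the left side is $H_*(\Omega F;\bQ)$. The free Lie algebra on one generator of even degree has no nonzero brackets, so $\fr=0$. By~(\ref{lie}), the rational homotopy Lie algebra of $\Omega F$ is a quotient of that of $\Omega\bK^{(2)}$, and is therefore abelian. Its enveloping algebra is the right side.
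\end{proof}

\begin{example}\label{morita}
Let $R=M_2(\bF_q)$. Then $\Ab(R)$ is equivalent to the category of finite-dimensional $\bF_q$-vector spaces, with $X$ of dimension $2$. So $\Lambda$ has rank $q+2$ and $K_0=\bZ$, while the groups $K_i$, $i\geq1$, are finite~\cite{Qui2}. The space $\fr$ has dimension $q+1$ in degree $2$ and $\binom{q+2}{2}$ in degree $4$. Thus $H_3(M_2(\bF_q))$ has rank $(q+1)(q+2)$, whereas $H_3(\bF_q)$ has rank $0$. So $H_3$ is not Morita invariant, and the range of bijectivity in Theorem~\ref{stable} cannot be enlarged.
\end{example}

\subsection{Torsion over a Finite Field}

The homology also contains torsion of a kind that is absent from the $K$-groups.

\begin{corollary}
Let $q$ be a power of the prime $p$, and let $n\geq1$. Then $H_n(\bF_q)$ is finite. Its $p$-primary part is zero if $n$ is odd, and is isomorphic to the $p$-primary part of $\bZ/(m+1)$ if $n=2m$.
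\end{corollary}

\begin{proof}
As above, $H_n(\bF_q)=H_{n+1}(\Omega F)$ for all $n\geq1$. The map $\chi:S^3\to\bK^{(3)}$ is an isomorphism on $\pi_3$. So $F$ is also the homotopy fibre of the induced map $S^3\langle3\rangle\to\bK^{(3)}\langle3\rangle$ of $3$-connected covers. For $i\geq1$, the group $K_i(\bF_q)$ is finite of order prime to $p$~\cite{Qui2}. Hence $\Omega F\to\Omega(S^3\langle3\rangle)$ is a map of simply connected spaces that is an isomorphism on homotopy, and so on homology, modulo the Serre class of finite groups of order prime to $p$.

The space $\Omega(S^3\langle3\rangle)$ is the circle bundle over $\Omega S^3$ whose Euler class generates $H^2$. The cohomology of $\Omega S^3$ is a divided power algebra on that class. So in the Gysin sequence the map $H_{2j}(\Omega S^3)\to H_{2j-2}(\Omega S^3)$ is multiplication by $\pm j$ on $\bZ$. The reduced homology of $\Omega(S^3\langle3\rangle)$ is therefore $\bZ/j$ in degree $2j-1$, and zero in even degrees. Take $j=m+1$.
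\end{proof}

\begin{thebibliography}{99}

\bibitem{Adel} Adelman, M., Abelian categories over additive ones, J.\ Pure Appl.\ Algebra {\bf 3} (1973), 103--117.
\bibitem{ABGW} Alekseyevskaya, T.V., Borovik, A.V., Gelfand, I.M.\ and White, N., Matroid homology, in {\em The Gelfand Mathematical Seminars, 1996--1999,} Birkh\"auser, 2000.
\bibitem{AB} Antol\'{\i}n-Camarena, O.\ and Barthel, T., A simple universal property of Thom ring spectra, J.\ Topology {\bf 12} (2019), 56--78.
\bibitem{BCGP} Brown, F., Chan, M., Galatius, S.\ and Payne, S., Hopf algebras in the cohomology of $\mathcal A_g$, $\mathrm{GL}_n(\bZ)$, and $\mathrm{SL}_n(\bZ)$, arXiv:2405.11528.
\bibitem{BBZ} Bruce, J., Bucciarelli, J.\ and Zacovic, B., Explorations of matroid complexes, arXiv:2605.24695.
\bibitem{Der} Dergachev, V.M., Algebraic $K$-groups as homotopy groups of a simplicial analogue of Grassmann manifolds, Russian Math.\ Surveys {\bf 45}:5 (1990), 227--228.
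\bibitem{DT} Dold, A.\ and Thom, R., Quasifaserungen und unendliche symmetrische Produkte, Ann.\ of Math.\ {\bf 67} (1958), 239--281.
\bibitem{FRS} Fenn, R., Rourke, C.\ and Sanderson, B., James bundles, Proc.\ London Math.\ Soc.\ {\bf 89} (2004), 217--240.
\bibitem{Gon} Goncharov, A.B., Geometry of configurations, polylogarithms, and motivic cohomology, Adv.\ Math.\ {\bf 114} (1995), 197--318.
\bibitem{Hat} Hatcher, A., {\em Algebraic Topology,} Cambridge University Press, 2002.
\bibitem{Her} Herzog, I., Linear algebra over a ring, arXiv:0909.0436.
\bibitem{Hil} Hilton, P.J., On the homotopy groups of the union of spheres, J.\ London Math.\ Soc.\ {\bf 30} (1955), 154--172.
\bibitem{McD} McDuff, D., Configuration spaces of positive and negative particles, Topology {\bf 14} (1975), 91--107.
\bibitem{MM} Milnor, J.W.\ and Moore, J.C., On the structure of Hopf algebras, Ann.\ of Math.\ {\bf 81} (1965), 211--264.
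\bibitem{PW} Patzt, P.\ and Willwacher, T., The graph complex and the homology of the general linear groups revisited, arXiv:2610.12263.
\bibitem{Prest} Prest, M., {\em Purity, Spectra and Localisation,} Cambridge University Press, 2009.
\bibitem{Qui2} Quillen, D., On the cohomology and $K$-theory of the general linear groups over a finite field, Ann.\ of Math.\ {\bf 96} (1972), 552--586.
\bibitem{Qui} Quillen, D., Higher algebraic $K$-theory I, Lecture Notes in Mathematics {\bf 341,} Springer, 1973, 85--147.
\bibitem{Seg} Segal, G., Categories and cohomology theories, Topology {\bf 13} (1974), 293--312.
\bibitem{Wei} Weibel, C., {\em The $K$-book,} Graduate Studies in Mathematics {\bf 145,} AMS, 2013.
\bibitem{Whi} Whitehead, J.H.C., A certain exact sequence, Ann.\ of Math.\ {\bf 52} (1950), 51--110.
\bibitem{Yag} Yagunov, S., Homology of bi-Grassmannian complexes, $K$-Theory {\bf 12} (1997), 277--292.

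\end{thebibliography}

\end{document}
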